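# A counterexample to Brough's conjecture, and Rodaro's theorem without quasi-transitivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brough conjectured that a finitely generated group whose word problem is a finite intersection of context-free languages is virtually a subgroup of a direct product of free groups. Rodaro proved this when the languages are accepted by quasi-transitive inverse graphs. We disprove the conjecture by constructing groups that are not residually finite and whose word problem is an intersection of three deterministic context-free languages. We then determine what happens to Rodaro's theorem when quasi-transitivity is dropped. The groups that arise are exactly the finitely generated subgroups of Thompson's group $V$ that satisfy Brough's conclusion modulo a finite normal subgroup.

## 1. Introduction

Let $G$ be a finitely generated group, $\Sigma$ a finite generating alphabet closed under formal inverses, and $\pi:\Sigma^*\to G$ the evaluation map. The *word problem* of $G$ is $\pi^{-1}(1)$. By the Muller–Schupp theorem [MS1], it is context-free if and only if $G$ is virtually free. The group is *poly-context-free* if its word problem is a finite intersection of context-free languages.

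Let $\mathcal P$ be the class of finitely generated groups having a finite-index subgroup that embeds in a direct product of finitely many free groups.

An *inverse graph* is a connected, deterministic, involutive $\Sigma$-labelled graph. A rooted inverse graph $(\Gamma,x)$ accepts the language $L(\Gamma,x)$ of labels of circuits at $x$. It is *context-free* if this language is context-free, and *quasi-transitive* if its automorphism group has finitely many orbits. Following [DMPR], $G$ is *poly-ICF* if its word problem is a finite intersection of languages accepted by context-free inverse graphs.

### Previously known results

* Brough [Bro] showed that the groups in $\mathcal P$ are poly-context-free and conjectured the converse. She proved the conjecture for metabelian groups and torsion-free soluble groups. Bondarenko [Bo] verified it for certain quaternionic lattices.
* Rodaro [R] proved that $G\in\mathcal P$ if and only if its word problem is a finite intersection of languages accepted by **quasi-transitive** context-free inverse graphs. For quasi-transitive inverse graphs, he showed that being context-free is equivalent to being quasi-isometric to a tree.
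* D'Angeli, Matucci, Perego and Rodaro [DMPR] showed that poly-ICF groups are transition groups of finite unions of context-free graphs. They raised the question of constructing a poly-context-free group that is not residually finite.
* Jaspars [J], and independently Bodart, D'Angeli, Perego and Rodaro [BDPR], identified these transition groups with the finitely generated subgroups of $V$.

Thus the poly-ICF groups were known to lie between $\mathcal P$ and the much larger class of finitely generated subgroups of $V$. To my knowledge, Brough's conjecture was open, even for poly-ICF groups.

### New results

**Theorem A.** *For every $n\ge2$ there is a finitely generated group $G_n$ with a central subgroup $Z\cong\mathbb Z/n$ such that:*

1. *$G_n/Z$ embeds in a direct product of two free groups;*
2. *every homomorphism from $G_n$ to a finite group kills $Z$;*
3. *the word problem of $G_n$ is the intersection of three deterministic context-free languages. Each is accepted by an inverse graph, and two of the three graphs are Cayley graphs of free groups.*

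Groups in $\mathcal P$ are residually finite, so **Brough's conjecture is false**. The intersection of the finite-index subgroups of $G_n$ is exactly $Z$, so the groups $G_n$ are pairwise non-commensurable.

**Theorem B.** *For a finitely generated group $G$, the following are equivalent.*

1. *The word problem of $G$ is a finite intersection of languages accepted by context-free inverse graphs, with no symmetry assumption on the graphs.*
2. *$G$ embeds in $V$ and has a finite normal subgroup $K$ with $G/K\in\mathcal P$.*

*If $k$ graphs suffice in (1), then $G/K$ virtually embeds in a product of $k$ free groups.*

**Corollary C.** *A poly-ICF group lies in $\mathcal P$ if and only if it is residually finite, and if and only if it is virtually torsion-free.*

So quasi-transitivity can be deleted from Rodaro's theorem for residually finite or virtually torsion-free groups. In general, deleting it costs a finite normal subgroup, and Theorem A shows that this cost is unavoidable. I do not know whether every poly-context-free group lies in $\mathcal P$ modulo a finite normal subgroup.

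## 2. Preliminaries

Groups act on the right, and $g^h=h^{-1}gh$. Let $X=\{0,1\}^{\mathbb N}$, with a compatible metric. The *cone* $[u]$ is the set of sequences with prefix $u$. Thompson's group $V$ consists of the homeomorphisms $u_i\xi\mapsto u_i'\xi$, where $([u_i])$ and $([u'_i])$ are finite partitions of $X$. It is finitely presented, infinite and simple [CFP]. Acting separately on $k$ disjoint cones embeds $V^k$ in $V$.

A subgroup $H\le G$ is *context-free* if $\pi^{-1}(H)$ is a context-free language.

**Lemma 2.1.** *The word problem of $G$ is an intersection of $k$ languages accepted by context-free inverse graphs if and only if $G$ has $k$ context-free subgroups with trivial intersection.*

*Proof.* Suppose $L(\Gamma,x)\supseteq\pi^{-1}(1)$. Every word $uu^{-1}$ is accepted, so every word can be read from every vertex. Every word $uwu^{-1}$ with $\pi(w)=1$ is accepted, so such a word $w$ labels a circuit at every vertex. Hence $G$ acts on the vertices, and $L(\Gamma,x)=\pi^{-1}(\operatorname{Stab}x)$. Conversely, $\pi^{-1}(H)$ is accepted by the Schreier graph of $H$. ∎

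The next lemma is [J, Theorem 1]; see also [BDPR]. We include a proof for completeness.

**Lemma 2.2.** *A subgroup $H\le G$ is context-free if and only if it is the stabilizer of a point $w0^\infty$ under some homomorphism $G\to V$. In that case $\pi^{-1}(H)$ is deterministic context-free.*

*Proof.* Given the homomorphism, a deterministic pushdown automaton follows the point by storing its sequence without the trailing zeros, first letter on top. Each generator rewrites a bounded part of the top of the stack.

Conversely, let $H$ be context-free. Its Schreier graph is the configuration graph of a real-time deterministic pushdown automaton ([MS2], [R, Proposition 5]). Write a configuration as the state, then the stack from the top down, then an end marker. The set $\mathcal C$ of reachable configurations is regular [Bü] and prefix-free. Its words have length at least $3$, since a move is always possible.

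The *type* of a prefix $w$ of a word of $\mathcal C$ is $\{y:wy\in\mathcal C\}$. A generator $a$ rewrites only the first two symbols of a configuration. So for $|w|=3$ it acts by $wy\mapsto w'y$, where $|w'|\ge2$. Then $a^{-1}$ acts by $w'y\mapsto wy$ on all configurations with prefix $w'$. Hence $w$ and $w'$ have the same type.

For each type other than $\{\text{empty word}\}$, fix a partition of $X$ into cones indexed by the first letters of the words of that type. Concatenating the addresses of these cones assigns a binary word $e(w)$ to each prefix $w$.

The cones $[e(c)]$, $c\in\mathcal C$, are disjoint, and their union is dense. Indeed, a point outside the union lies in the cones $[e(w)]$ along an infinite chain of prefixes, and each of these contains some $[e(c)]$. They shrink to the point, because the chain cannot be forced from some stage on: every prefix extends to a word of $\mathcal C$.

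The rules $e(w)\xi\mapsto e(w')\xi$, for $|w|=3$, therefore define an element of $V$. It sends $e(c)\xi$ to $e(ca)\xi$ for every $c\in\mathcal C$. By density these elements satisfy the relations of $G$. If $c_0$ is the initial configuration, the stabilizer of $e(c_0)0^\infty$ is $H$. ∎

## 3. The counterexample

Fix $n\ge2$. We construct a central extension of a fibre product of two free groups. The use of a fibre product over a group with few finite quotients is in the spirit of Platonov and Tavgen' [PT].

### 3.1. A module

Let $M$ be the additive group of locally constant functions $X\to\mathbb Z/n$. The group $V$ acts on it by $\mu^v(x)=\mu(xv^{-1})$. Let $z$ be the constant function $1$, and put $Z=\langle z\rangle$ and $\bar M=M/Z$.

Partition $X$ into cones $[w_i]$, $i\in\mathbb Z/n$. Let $\sigma\in V$ be the map $w_i\xi\mapsto w_{i+1}\xi$, and let $\mu_0\in M$ take the value $i$ on $[w_i]$. Then
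$$\sigma^n=1,\qquad \mu_0^\sigma=\mu_0-z. \tag{1}$$
In particular, $\sigma$ fixes the image $\bar\mu_0\in\bar M$.

### 3.2. An auxiliary extension

Fix $c\in V$ of infinite order, and define
$$P=\langle V,s,t\mid s^n=1,\ t^{-1}ct=c\sigma^{-1}s\rangle .$$
This group is finitely presented. There is a homomorphism $\rho:P\to V$ that is the identity on $V$ and has $\rho(s)=\sigma$ and $\rho(t)=1$.

Since $V$ has no nontrivial finite quotient, the last relation gives:
$$\text{every homomorphism from $P$ to a finite group kills $s$.}\tag{2}$$

**Lemma 3.1.** *There is an extension $1\to\bar M\to E\to P\to1$, inducing on $\bar M$ the action given by $\rho$, in which $s$ has a lift $\tilde s$ with $\tilde s^{\,n}=\bar\mu_0$.*

*Proof.* Let an infinite cyclic group $\langle\tilde s\rangle$ act on $\bar M$ through $\sigma$. By (1), the element $\tilde s^{\,n}\bar\mu_0^{-1}$ is central in $\langle\tilde s\rangle\ltimes\bar M$. The subgroup it generates meets $\bar M$ trivially. So the quotient $D$ by this subgroup is an extension $1\to\bar M\to D\to\mathbb Z/n\to1$ with $\tilde s^{\,n}=\bar\mu_0$.

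Put $E_0=(V\ltimes\bar M)*_{\bar M}D$. Then $\bar M$ is normal in $E_0$, with quotient $V*\mathbb Z/n$.

The elements $c$ and $c'=c\sigma^{-1}\tilde s$ have infinite order in this quotient, because $c\sigma^{-1}\ne1$. They induce the same automorphism of $\bar M$. Hence there is an isomorphism $\langle\bar M,c\rangle\to\langle\bar M,c'\rangle$ that fixes $\bar M$ pointwise and sends $c$ to $c'$.

Let $E$ be the corresponding HNN extension of $E_0$. Then $\bar M$ embeds in $E$ as a normal subgroup, centralized by the stable letter, and $E/\bar M=P$. ∎

### 3.3. The group

Choose a surjection onto $P$ from a free group $F$ of finite rank, such that one basis element, also written $s$, maps to $s$. Let $R$ be the kernel, and write $\rho$ also for the composite $F\to P\to V$.

Lift the surjection to a homomorphism $\varepsilon:F\to E$ with $\varepsilon(s)=\tilde s$. Then $\varepsilon(R)\subseteq\bar M$, and
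$$\varepsilon(s^n)=\bar\mu_0,\qquad \varepsilon(r^f)=\varepsilon(r)^{\rho(f)}\quad(r\in R,\ f\in F).$$
Consequently
$$\tilde R=\{(r,\mu)\in R\times M:\ \varepsilon(r)=\mu+Z\}$$
is a subgroup of $R\times M$ on which $F$ acts by $(r,\mu)^f=(r^f,\mu^{\rho(f)})$. It surjects onto $R$ with kernel $\{1\}\times Z$, which we identify with $Z$. Define
$$G_n=F\ltimes\tilde R .$$

### 3.4. Proof of Theorem A

The subgroup $Z$ is central in $G_n$. Since $P$ is finitely presented, $R$ is the normal closure in $F$ of a finite set. Lifts of this set to $\tilde R$, together with $z$ and a basis of $F$, generate $G_n$. So $G_n$ is finitely generated.

**Part 1.** The maps
$$p_1\big(f\cdot(r,\mu)\big)=f,\qquad p_2\big(f\cdot(r,\mu)\big)=fr$$
are surjective homomorphisms $G_n\to F$, and $\ker p_1\cap\ker p_2=Z$.

**Part 2.** Let $\theta$ be a homomorphism from $G_n$ to a finite group, and put $B=\theta(\tilde R)$. Conjugation gives a homomorphism $F\to\operatorname{Out}(B)$.

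Let $(r,\mu)\in\tilde R$. Since $\rho(r)=1$ and $M$ is abelian, the elements $r\in F$ and $(r,\mu)\in\tilde R$ induce the same automorphism of $\tilde R$. Thus $F\to\operatorname{Out}(B)$ factors through $P$. By (2), $s$ acts on $B$ as conjugation by some $u\in B$.

Consider $a=(s^n,\mu_0)\in\tilde R$. Conjugation by $\theta(a)$ on $B$ agrees with the action of $s^n$, which is conjugation by $u^n$. So $\theta(a)$ is $u^n$ times a central element of $B$, and it commutes with $u$. Hence $\theta(a^s)=\theta(a)$.

By (1), however, $a^s=(s^n,\mu_0-z)=az^{-1}$. Therefore $\theta(z)=1$.

**Part 3.** The group $V\ltimes M$ acts on $X\times\mathbb Z/n$ by
$$(x,i)v=(xv,i),\qquad (x,i)\mu=(x,i+\mu(x)).$$
Identify $X\times\mathbb Z/n$ with $X$ by $(x,i)\mapsto w_ix$. All these maps then become elements of $V$.

Composing with the homomorphism $f\cdot(r,\mu)\mapsto\rho(f)\mu$ gives a homomorphism $G_n\to V$ under which $Z$ acts freely on $X$. So the stabilizer $H$ of $0^\infty$ meets $Z$ trivially, and
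$$\ker p_1\cap\ker p_2\cap H=1 .$$
The Schreier graphs of $\ker p_1$ and $\ker p_2$ are Cayley graphs of $F$, so these subgroups are context-free. By Lemma 2.2, $H$ is context-free too, and all three languages are deterministic. ∎

## 4. Germ stabilizers and tame minimal sets

In Sections 4–6, $G$ is a finitely generated group acting on $X$ through a homomorphism to $V$.

Say that $g$ is *trivial at $x$* if it fixes a neighbourhood of $x$ in $X$ pointwise. These elements form a subgroup $S(x)$, and $S(xg)=S(x)^g$. For $\Phi\subseteq X$ put $S(\Phi)=\bigcap_{x\in\Phi}S(x)$, with $S(\emptyset)=G$.

Two facts follow from the definition of $V$:

* For each $g$, the set of points at which $g$ is trivial is clopen.
* If $x$ is *aperiodic*, meaning not eventually periodic, then $S(x)$ is the whole stabilizer of $x$.

The main step towards Theorem B is the following.

**Theorem 4.1.** *If $S(\Phi)=1$ for some finite $\Phi\subset X$, then $G$ has a finite normal subgroup $K$ with $G/K\in\mathcal P$.*

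We use four known results.

**(N)** (Neumann [N].) If a group is covered by $q$ cosets of subgroups, one of the subgroups has index at most $q$. Consequently, in an action without finite orbits, any finite set can be translated off any other finite set.

**(BL)** (Schlichting; Bergman–Lenstra [BL].) If $H$ is a subgroup of a group $L$ and the indices $[H^g:H^g\cap H]$, $g\in L$, are bounded, then $H$ is commensurable with a normal subgroup of $L$.

**(KL)** (Kuske–Lohrey [KL].) A finitely generated group whose Cayley graph has finite treewidth is virtually free.

**(D)** (Brin [Bri]; see [HM, Lemma 5.5].) Every element of $V$ has a positive power $h$ with the following property. Let $W(h)$ be the clopen set of points at which $h$ is not trivial. Then $h$ has finitely many fixed points in $W(h)$, each an *attractor* or a *repeller*. Every point of $W(h)$ other than a repeller has a neighbourhood on which the powers $h^j$ converge uniformly to an attractor as $j\to+\infty$. We call such elements *clean*.

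A *minimal set* is a minimal nonempty closed invariant set.

**Lemma 4.2.** *If $N\trianglelefteq G$ and $Y\subseteq X$ is a minimal set, then $[N:N\cap S(y)]\in\mathbb N\cup\{\infty\}$ is independent of $y\in Y$.*

*Proof.* For each $q$, the set of points where the index is at most $q$ is closed and invariant. ∎

Let $\mathcal N$ be the set of normal subgroups $K\trianglelefteq G$ with $G/K\in\mathcal P$. It contains $G$ and is closed under finite intersections. Call a minimal set $Y$ **tame** if some $K\in\mathcal N$ satisfies $[K:K\cap S(y)]<\infty$ for $y\in Y$.

A finite minimal set $Y$ is tame. Indeed, its pointwise stabilizer has finite index in $G$. Recording the change of prefix length at each point of $Y$ gives a homomorphism from this stabilizer to $\mathbb Z^Y$, with kernel $S(Y)$. So $S(Y)\in\mathcal N$.

**Lemma 4.3.** *Let $Y$ be a minimal set and $A\subset Y$ a finite set of aperiodic points. Suppose there is a constant $C$ such that for every $b\in Y$, some $a\in A$ satisfies $[S(b):S(b)\cap S(a)]\le C$. Then $Y$ is tame.*

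*Proof.* Order the commensurability classes of the groups $S(b)$, $b\in Y$, by virtual containment. The group $G$ acts on this poset, and every element lies below the class of some $S(a)$ with $a\in A$. So the maximal elements form a finite nonempty invariant set, represented by points of $A$. Choose $a\in A$ whose class is maximal, and a finite-index subgroup $G_0\trianglelefteq G$ fixing that class.

For $g\in G_0$, choose $a'\in A$ with $[S(ag):S(ag)\cap S(a')]\le C$. By maximality, $S(a')$ is commensurable with $S(a)$. Since $A$ is finite, $[S(ag):S(ag)\cap S(a)]$ is bounded independently of $g\in G_0$. By (BL), the group $H=S(a)\cap G_0$ is commensurable with some $N\trianglelefteq G_0$.

We show that $G_0/N$ is virtually free. The set $Y$ is a finite union of translates of a $G_0$-minimal set, so $a$ lies in a $G_0$-minimal set $Y_0$. By Lemma 4.2, the index $[N:N\cap S(y)]$ is finite and constant on $Y_0$. A transversal at $y$ is therefore also a transversal at nearby points of $Y_0$. By compactness there is a finite set $\Lambda\subset N$ with
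$$yN=y\Lambda\qquad\text{for all }y\in Y_0 .$$

Let $T$ be the graph whose vertices are the sequences having a tail in common with $a$, where each $\xi$ is joined to $0\xi$ and $1\xi$. Since $a$ is aperiodic, $T$ is a $3$-regular tree. Each element of $V$ moves the vertices of $T$ a bounded distance.

Choose a representative $g$ of each coset $gN\in G_0/N$, and set $\psi(gN)=ag\in T$. If two representatives satisfy $g'N=gxN$ for a generator $x$ of $G_0$, then $ag'\in agx\Lambda$. So $\psi$ sends adjacent vertices of the Cayley graph of $G_0/N$ to points at distance at most some constant $\ell$. If $ag=ag'$, then $g'\in Hg$, so the fibres of $\psi$ have size at most $[HN:N]<\infty$.

The preimages under $\psi$ of the balls of radius $\ell$ thus form a tree decomposition, indexed by $T$, with bags of bounded size. By (KL), $G_0/N$ is virtually free.

Let $K$ be the intersection of the finitely many $G$-conjugates of $N$. Then $G_0/K$ embeds in a finite product of virtually free groups, so $K\in\mathcal N$. Since $K\le N$, the index $[K:K\cap S(a)]$ is finite. ∎

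## 5. Contractions

In this section, $Y$ is a nonempty finite union of infinite minimal sets, and neighbourhoods are open subsets of $Y$. There are no finite orbits in $Y$, and each of its minimal sets is clopen in $Y$.

For finite sets $A,B\subset Y$, write $B\rightsquigarrow A$ if for all neighbourhoods $W\supseteq B$ and $U\supseteq A$ there is $t\in G$ with
$$(Y\setminus W)t\subseteq U,\qquad\text{equivalently}\qquad (Y\setminus U)t^{-1}\subseteq W .$$
This relation is symmetric, and it is preserved when $A$ and $B$ are translated independently. Call $A$ a **pole** if $B\rightsquigarrow A$ for some $B$.

The next lemma follows the arguments for the dynamical Tits alternative in [HM] and [GV].

**Lemma 5.1.** *Poles exist, and any two poles $A,B$ satisfy $B\rightsquigarrow A$.*

*Proof.* We first show that the sets $W(h)$, for clean $h\in G$, cover $Y$. Let $Y'\subseteq Y$ be minimal. Choose $\ell$ so that each generator in $\Sigma$ acts by a single prefix replacement on each cone $[u]$ with $|u|=\ell$.

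Along a path $y_0,y_1,\dots$ in an orbit graph in $Y'$, let $\eta_j$ be the total change of prefix length in the first $j$ steps. If these numbers were bounded over all paths from $y_0$, every point of the orbit would consist of a word of bounded length followed by a fixed tail of $y_0$. The orbit would then be finite. So, after reversing paths if necessary, there are finite paths whose final value of $\eta$ is arbitrarily large.

The increments of $\eta$ are bounded, so such paths have arbitrarily many times $j$ with $\eta_{j'}>\eta_j$ for all later times $j'$. Choose two such times at which the points have the same prefix $u$ of length $\ell$. The product of the generators between them acts on $[u]$ by $u\xi\mapsto uv\xi$, for some nonempty word $v$.

A clean power $h$ of this product has $uv^\infty\in W(h)\cap Y'$. By minimality, the sets $W(h^g)=W(h)g$ cover $Y'$.

By compactness, choose clean elements $h_1,\dots,h_p$ such that the sets $W(h_i)$ cover $Y$. Let $B$ be the set of their repellers in $Y$, and let $q$ be their total number of attractors. Fix a neighbourhood $W$ of $B$ and $\epsilon>0$. Let $Y_i$ be the compact set of points of $Y\setminus W$ that lie in $W(h_i)$ but in no $W(h_j)$ with $j<i$.

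Choose large exponents $n_p,n_{p-1},\dots,n_1$, in this order, and put $t=h_1^{n_1}\cdots h_p^{n_p}$. By (D), we can arrange that $Y_it$ lies within $\epsilon$ of the image, under $h_{i+1}^{n_{i+1}}\cdots h_p^{n_p}$, of the attractors of $h_i$ in $Y$. Thus $(Y\setminus W)t$ lies within $\epsilon$ of a set of at most $q$ points of $Y$. Shrinking $W$ and $\epsilon$, and passing to a convergent subsequence of these finite sets, gives a set $A$ with $B\rightsquigarrow A$.

Finally, let $A$ and $B$ be any poles, say $B\rightsquigarrow B'$ and $A'\rightsquigarrow A$. By (N) we may assume that $B'$ and $A'$ are disjoint. Choosing disjoint neighbourhoods of them and composing the two contractions gives $B\rightsquigarrow A$. ∎

**Lemma 5.2.** *There are a pole $A$ consisting of aperiodic points, and $\delta>0$, such that distinct points of any translate $Ag$ are more than $\delta$ apart.*

*Proof.* Take a pole of least cardinality $r$, and regard it as a point of $Y^r$. The entries of any tuple in its orbit closure form a pole, so they are distinct. Compactness gives a uniform separation constant $\delta$.

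Let $\Omega$ be a minimal subset of this orbit closure. For $y\in Y$, the closed set $\{\omega\in\Omega:\omega_i=y\}$ has empty interior in $\Omega$. Otherwise finitely many of its translates would cover $\Omega$, and $y$ would have a finite orbit. There are only countably many eventually periodic points, so Baire's theorem gives a tuple in $\Omega$ with aperiodic entries. ∎

Fix such a pole $A$, and put $r=|A|$. A neighbourhood $U=\bigsqcup_{a\in A}U_a$ of $A$ is *small* if each $U_a$ is a neighbourhood of $a$, has diameter less than $\delta$, and lies in the minimal set containing $a$. A translate of $A$ contained in a small $U$ has exactly one point in each $U_a$.

## 6. The commutator argument

**Proposition 6.1.** *Let $Y$ be a nonempty finite union of infinite minimal sets. Suppose that $K\trianglelefteq G$ is infinite, and that $K\cap S(\Phi)$ is finite for some finite $\Phi\subset Y$. Then some minimal set in $Y$ is tame.*

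*Proof.* Let $A$ be the pole fixed in Section 5.

**Step 1: the critical number of points.** By (N), we may assume that $\Phi\cap A=\emptyset$. Any finite subset of $K\cap S(A)$ lies in $S(U)$ for some neighbourhood $U$ of $A$. Since $A\rightsquigarrow A$, some $t$ satisfies $\Phi t\subset U$, so this subset lies in $(K\cap S(\Phi))^t$. Hence $K\cap S(A)$ is finite.

Choose $J\subset A$ of largest cardinality $m$ such that $K\cap S(J)$ is infinite. Then $0\le m<r$. As $K$ is normal, there is an integer $C$ such that
$$|K\cap S(J')|\le C\quad\text{for every $(m+1)$-element subset $J'$ of a translate of $A$.}\tag{3}$$

**Step 2: an element of $K$ that is trivial at $m$ points of $A$ and contracts a neighbourhood of another.** Each $a\in A\setminus J$ is aperiodic, so its stabilizer in $K\cap S(J)$ is finite by (3). Therefore some $d\in K\cap S(J)$ satisfies $(A\setminus J)d\cap A=\emptyset$. Choose a small neighbourhood $U'$ of $A$ such that $d\in S(U'_a)$ for $a\in J$, and $U'_ad\cap U'=\emptyset$ for $a\notin J$.

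By (N), choose more than $\binom rm$ translates of $A$ that are disjoint from each other and from $A$. Surround them by pairwise disjoint clopen neighbourhoods $W_i$ that miss $A$. By Lemma 5.1 there are $t_i$ with $(Y\setminus W_i)t_i\subseteq U'$. The elements $f_i=t_idt_i^{-1}\in K$ have the following property.

> $(*)$ If a translate of $A$ misses $W_i$, then $f_i$ is trivial at $m$ of its points and sends the other $r-m$ points into $W_i$.

Indeed, $t_i$ puts one point of the translate in each $U'_a$. The element $d$ is trivial at $m$ of these points and moves the others out of $U'$. Then $t_i^{-1}$ sends the latter into $W_i$.

By the pigeonhole principle, two of these elements, say $f_1$ and $f_2$, are trivial at the same $m$-element set $J_0\subset A$. Apply $(*)$ successively to $A$, $Af_1$, $Af_1f_2$, and so on. At each stage the $m$ fixed points are those of $J_0$, and the other points go alternately into $W_1$ and $W_2$.

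Fix $x\in A\setminus J_0$, and let $Y_*$ be the minimal set containing $x$. We have shown that $x(f_1f_2)^j\in W_2$ for all $j\ge1$. Let $f\in K$ be a clean power of $f_1f_2$. It does not fix $x$. By (D), there are a point $\alpha\in Y_*\cap W_2$ and a small neighbourhood $U$ of $A$ such that
$$f\in S(U_a)\ \text{ for } a\in J_0,\qquad yf^j\to\alpha\ \text{ for } y\in U_x .\tag{4}$$
Note that $\alpha\notin A$.

**Step 3: moving the attractor.** We claim that for every finite $\Psi\subset Y$ and every nonempty open $O\subseteq Y_*$, there is $v\in G$ with
$$\Psi v\subset U,\qquad \alpha v^{-1}\in O.\tag{5}$$

Since $A\rightsquigarrow A$, there is a sequence $\tau_j\in G$ such that both $y\tau_j$ and $y\tau_j^{-1}$ approach $A$ for every $y\in Y\setminus A$. After passing to a subsequence, $\alpha\tau_j\to a_0\in Y_*$.

By minimality and compactness, finitely many right translates of $\{g:a_0g\in O\}$ cover $G$. On the other hand, $\{g:Ag\cap\Psi\ne\emptyset\}$ is a finite union of cosets of subgroups of infinite index. By (N), some $g$ therefore satisfies both $a_0g\in O$ and $Ag\cap\Psi=\emptyset$. Then $v=(\tau_jg)^{-1}$ satisfies (5) for large $j$.

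**Step 4: counting commutators.** Put $A_*=A\cap Y_*$ and $L=C\,r!+1$. We show that for every $b\in Y_*$, some $a\in A_*$ satisfies
$$[S(b):S(b)\cap S(a)]\le rL .$$
Lemma 4.3 then shows that $Y_*$ is tame.

Suppose this fails for some $b$. We can then choose $e_1,\dots,e_L\in S(b)$ so that, for each $a\in A_*$, the points $ae_1,\dots,ae_L$ are distinct. Indeed, each successive choice must avoid fewer than $rL$ cosets of subgroups of index greater than $rL$, which is possible by (N).

Let $O$ be a neighbourhood of $b$ in $Y_*$ such that all $e_i$ lie in $S(O)$. Choose $v$ as in (5), with $\Psi=\bigcup_iAe_i$.

Each $i$ determines a permutation $\beta_i$ of $A$ by the rule $ae_iv\in U_{\beta_i(a)}$. After renumbering, we may assume that $\beta_1=\dots=\beta_{C+1}=\beta$. Put $J_1=\beta^{-1}(J_0)$ and $a=\beta^{-1}(x)$. Then $a\notin J_1$, and $a\in A_*$ because $U_x\subseteq Y_*$.

Let $h=vf^jv^{-1}\in K$, with $j$ large. By (4) and (5), for all $i\le C+1$,
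$$h\in S(J_1e_i),\qquad ae_ih\in O,\qquad ae_1h^2\in O .$$
For $i\le C+1$, put $g_i=e_1^{-1}e_i\in S(O)$ and
$$c_i=g_i\,h\,g_i^{-1}h^{-1}\in K .$$

If $y\in J_1e_1$, then $h$ is trivial at both $y$ and $yg_i$, so $c_i$ is trivial at $y$. If $y=ae_1h$, then $g_i$ is trivial at both $y$ and $yh$, so again $c_i$ is trivial at $y$.

These $m+1$ points form the subset $(J_1\cup\{a\})e_1h$ of the translate $Ae_1h$. By (3), at most $C$ of the elements $c_i$ are distinct.

However, $g_i$ fixes the point $ae_ih\in O$, so
$$(ae_1)c_i=ae_i\,h\,g_i^{-1}h^{-1}=ae_i .$$
These points are distinct for $i=1,\dots,C+1$, which is a contradiction. ∎

**Proof of Theorem 4.1.** Regard $\Phi$ as a tuple in a power of $X$. An element that is trivial at all entries of a tuple is trivial at all entries of nearby tuples. So every tuple in the orbit closure of $\Phi$ also satisfies the hypothesis. By passing to a minimal subset of this closure, we may assume that every point of $\Phi$ lies in a minimal subset of $X$.

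Let $\Phi'$ consist of the points of $\Phi$ whose minimal set is not tame. Since $\mathcal N$ is closed under finite intersections, there is $K\in\mathcal N$ with $[K:K\cap S(y)]<\infty$ for all $y\in\Phi\setminus\Phi'$. Then the trivial group $K\cap S(\Phi)$ has finite index in $K\cap S(\Phi')$, so the latter is finite.

Suppose that $K$ is infinite. Then $\Phi'\neq\emptyset$. The minimal sets meeting $\Phi'$ are not tame, so they are infinite. Proposition 6.1, applied to their union, shows that one of them is tame. This contradiction shows that $K$ is finite. ∎

## 7. Proofs of Theorem B and Corollary C

**(1) ⇒ (2).** By Lemma 2.1, $G$ has context-free subgroups $H_1,\dots,H_k$ with trivial intersection. By Lemma 2.2, each $H_i$ is a point stabilizer for some homomorphism $G\to V$. Together these give a homomorphism $G\to V^k\le V$ and $k$ points whose common stabilizer is trivial. This homomorphism is injective, and Theorem 4.1 supplies $K$.

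**(2) ⇒ (1).** By Rodaro's theorem and Lemma 2.1, $G/K$ has finitely many context-free subgroups with trivial intersection. Their preimages in $G$ are context-free and intersect in $K$.

Regard $G$ as a subgroup of $V$. The points $w0^\infty$ are dense in $X$, so each nontrivial element of $K$ moves one of them. By Lemma 2.2, the stabilizer of that point is context-free. Adding these finitely many stabilizers to the list makes the intersection trivial, and Lemma 2.1 gives (1).

**The number of factors.** Embed a finite-index subgroup $Q\le G/K$ in a product of $j$ free groups, with $j$ minimal. Then $Q$ meets each factor nontrivially, since otherwise that factor could be omitted. So $Q$ contains $\mathbb Z^j$. Its preimage in $G$ is finite-by-$\mathbb Z^j$, hence also contains $\mathbb Z^j$.

Brough [Bro] proved that having a word problem that is an intersection of $k$ context-free languages passes to finitely generated subgroups, and that $\mathbb Z^{k+1}$ does not have this property. Hence $j\le k$. ∎

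**Proof of Corollary C.** Groups in $\mathcal P$ are residually finite and virtually torsion-free. Conversely, if a poly-ICF group $G$ has either property, then some finite-index subgroup meets the finite group $K$ trivially. That subgroup embeds in $G/K$, so $G\in\mathcal P$. ∎

## References

[BDPR] C. Bodart, D. D'Angeli, D. Perego, E. Rodaro, *A graph-theoretical characterisation of subgroups of Thompson's group V*, arXiv:2608.02111.

[BL] G. M. Bergman, H. W. Lenstra, Jr., *Subgroups close to normal subgroups*, J. Algebra 127 (1989).

[Bo] I. Bondarenko, *Quaternionic lattices and poly-context-free word problem*, arXiv:2402.07494.

[Bri] M. G. Brin, *Higher dimensional Thompson groups*, Geom. Dedicata 108 (2004).

[Bro] T. Brough, *Groups with poly-context-free word problem*, Groups Complex. Cryptol. 6 (2014).

[Bü] J. R. Büchi, *Regular canonical systems*, Arch. Math. Logik Grundlagenforsch. 6 (1964).

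[CFP] J. W. Cannon, W. J. Floyd, W. R. Parry, *Introductory notes on Richard Thompson's groups*, Enseign. Math. 42 (1996).

[DMPR] D. D'Angeli, F. Matucci, D. Perego, E. Rodaro, *Context-free graphs and their transition groups*, arXiv:2408.13070.

[GV] M. Gilabert Vio, *Dynamical Tits alternative for groups of almost automorphisms of trees*, arXiv:2412.08784.

[HM] S. Hurtado, E. Militon, *Distortion and Tits alternative in smooth mapping class groups*, Trans. Amer. Math. Soc. 371 (2019); arXiv:1506.02877.

[J] H. Jaspars, *On context-free subgroups and R. Thompson's group V*, arXiv:2608.01168.

[KL] D. Kuske, M. Lohrey, *Logical aspects of Cayley-graphs: the group case*, Ann. Pure Appl. Logic 131 (2005).

[MS1] D. E. Muller, P. E. Schupp, *Groups, the theory of ends, and context-free languages*, J. Comput. System Sci. 26 (1983).

[MS2] D. E. Muller, P. E. Schupp, *The theory of ends, pushdown automata, and second-order logic*, Theoret. Comput. Sci. 37 (1985).

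[N] B. H. Neumann, *Groups covered by permutable subsets*, J. London Math. Soc. 29 (1954).

[PT] V. P. Platonov, O. I. Tavgen', *Grothendieck's problem on profinite completions and representations of groups*, K-Theory 4 (1990).

[R] E. Rodaro, *Generalizations of the Muller–Schupp theorem and tree-like inverse graphs*, arXiv:2302.06664.
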